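# A short proof of the Cohen–Ilie–Spronk homomorphism theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** If $G$ is amenable, every completely bounded homomorphism $A(G)\to B(H)$ is induced by a continuous piecewise affine map. Daws found a gap in Ilie and Spronk's proof of this theorem, and closed it with a long combinatorial and measure-theoretic argument. We give a short proof of the whole theorem. The main observation is that the Hilbert space proof of the idempotent theorem, with a rounding step added, produces cosets built from finitely many translates of the given set. For the graph of a continuous map on an open set, such cosets are closed. The argument also proves Daws's combinatorial theorem and answers the extension question at the end of his paper.

## 1. Introduction

A *coset* in a group $H$ is a set $xS$, where $S$ is a subgroup. Left and right translates of cosets are cosets. A map $\alpha$ from a coset to a group $G$ is *affine* if $\alpha(xy^{-1}z)=\alpha(x)\alpha(y)^{-1}\alpha(z)$. Let $\Omega(H)$ be the Boolean algebra generated by the cosets. If $H$ is a topological group, let $\Omega_o(H)$ be the Boolean algebra generated by the open cosets. Its members are open and closed.

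A map $\alpha:Y\subseteq H\to G$ is *piecewise affine* if $Y$ is a finite disjoint union of sets $Y_i\in\Omega(H)$, and $\alpha$ agrees on $Y_i$ with an affine map $\alpha_i$ defined on a coset $E_i\supseteq Y_i$. It is *topologically piecewise affine* if one can also arrange that $Y_i\in\Omega_o(H)$, that $E_i$ is open, and that $\alpha_i$ is continuous. This is exactly what Daws [D, Definition 4.6] calls "continuous piecewise affine". We change the name to distinguish it from being continuous and piecewise affine.

The main theorem concerns the Fourier algebra $A(G)$ and the Fourier–Stieltjes algebra $B(H)$.

**Theorem 1** ([IS, Theorem 3.7], [D, Theorem 4.7]). *Let $G$ and $H$ be locally compact groups, with $G$ amenable, and let $\Phi:A(G)\to B(H)$ be a completely bounded homomorphism. There is a topologically piecewise affine map $\alpha:Y\subseteq H\to G$ such that, for all $u\in A(G)$,*
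$$
\Phi(u)(h)=\begin{cases}u(\alpha(h)),&h\in Y,\\ 0,&h\notin Y.\end{cases}\tag{1}
$$

### Previous work

Cohen [C] proved Theorem 1 for abelian groups; see also [R]. Host [H] proved the idempotent theorem for all locally compact groups, and deduced Theorem 1 when $G$ has an abelian subgroup of finite index. Ilie [I] treated discrete amenable $G$, and Ilie and Spronk [IS] the general case.

Daws [D] observed that the proof of [IS, Lemma 1.3(ii)] has a gap: a finite union of cosets with empty interior can have non-empty interior. His repair is the only complete proof of Theorem 1 that I know of, and recent work such as [SST] cites it alongside [IS].

Its core is the following theorem. Here a *ring* of sets is a non-empty family closed under finite unions and differences. It need not contain the whole space.

**Theorem 2** ([D, Theorem 3.2]). *Let $K$ be a group and $A\in\Omega(K)$. There are subgroups $S_1,\dots,S_n$ in the ring generated by the two-sided translates of $A$, such that $A$ lies in the ring generated by the left cosets of the $S_j$.*

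Daws starts from the part of [IS] which shows that $\alpha$ is piecewise affine. That part already needs Host's theorem and B. H. Neumann's covering lemma. He proves Theorem 2 through a dozen auxiliary results. He then proves a continuity theorem for affine extensions, shows that certain cosets are Borel, applies Steinhaus's theorem for $\sigma$-compact $H$, and passes to general $H$.

### What is new

We give new proofs of Theorems 1 and 2 in full generality. One short induction, Proposition 4, takes the place of both Host's theorem and the whole combinatorial section of [D]. We do not assume the idempotent theorem or any lemma of [IS] or [D]. We need no analysis of subgroup indices, no covering lemma, no measurability of cosets, and no reduction to $\sigma$-compact groups. Beyond elementary topology and Hilbert space theory, we use only four textbook facts, stated in Section 4.

The proof passes through the following result. For a group $K$, write $B(K_d)$ for the algebra of coefficients $x\mapsto\langle\pi(x)\xi,\eta\rangle$ of arbitrary unitary representations, with no continuity required.

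**Theorem 3.** *Let $H$ and $G$ be topological groups, with $G$ Hausdorff. Let $Y\subseteq H$ be open, and let $\alpha:Y\to G$ be continuous, with graph $\Gamma$. Suppose that $1_\Gamma\in B((H\times G)_d)$, which holds in particular if $\alpha$ is piecewise affine. Then $\overline Y$ is open, and $\alpha$ extends to a topologically piecewise affine map $\overline Y\to G$.*

Thus the disputed statement [IS, Lemma 1.3(ii)] is true, even without local compactness. The last paragraph of [D] leaves this undecided, and I know of no later solution.

### Sources of the ideas

The norm induction in Proposition 4 follows Host [H], and goes back to Itô and Amemiya [IA] in the abelian case. Our addition is the control of the cosets it produces. The rounding step is analogous to the functional-analytic proof of definability of types [BY]. The plan of building cosets from translates of the graph is due to Cohen and Daws.

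Section 3 follows the outline of [R, §§4.3, 4.5] and [IS, §1.2], which becomes valid once the cosets are closed. Section 4 is a direct form of the approximate diagonal argument of [IS].

For closed subsets of locally compact groups, Corollary 5 also follows by combining Host's theorem with the structure theorem for closed sets in the coset ring (Gilbert, Schreiber and Forrest; see [FKLS]). We do not need that theorem.

## 2. The idempotent theorem with control of the cosets

Let $K$ be a group. Let $\mathcal R$ be a ring of subsets of $K$ that is invariant under left and right translations. Call $f:K\to\mathbb C$ *$\mathcal R$-simple* if it takes finitely many values and $f^{-1}(c)\in\mathcal R$ for each $c\ne0$. These functions form a translation-invariant vector space. If $f$ is $\mathcal R$-simple and $\theta:\mathbb C\to\mathbb C$ satisfies $\theta(0)=0$, then $\theta\circ f$ is $\mathcal R$-simple.

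**Proposition 4.** *Every integer-valued $\mathcal R$-simple function $f\in B(K_d)$ is a finite integer combination of indicator functions of cosets that belong to $\mathcal R$.*

*Proof.* Assume $f\neq0$, and write $f(x)=\langle\pi(x)\xi_0,\eta\rangle$. Restrict $\pi$ to the closed span of $\pi(K)\xi_0$, and replace $\eta$ by its projection onto this space. Then do the same with the roles of the two vectors exchanged. The projections commute with $\pi$, so $f$ is unchanged and both vectors are now cyclic. Rescale them so that $\|\eta\|=1$.

For any vector $\xi$, put $f_\xi(x)=\langle\pi(x)\xi,\eta\rangle$. The linear map $\xi\mapsto f_\xi$ is injective, because $\eta$ is cyclic. It satisfies
$$
\|f_\xi\|_\infty\le\|\xi\|,\qquad f_{\pi(t)\xi}(x)=f_\xi(xt).
$$
Hence
$$
\Lambda=\{\xi: f_\xi\text{ is integer-valued}\}
$$
is a weakly closed, $\pi$-invariant additive group whose non-zero elements have norm at least $1$.

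**Rounding.** *For every $\xi\in\Lambda$, the function $f_\xi$ is $\mathcal R$-simple.* Indeed, since $\xi_0$ is cyclic, some finite linear combination $F$ of right translates of $f$ satisfies $\|F-f_\xi\|_\infty<\frac12$. The function $F$ is $\mathcal R$-simple, and $f_\xi$ is obtained by rounding $\operatorname{Re}F$ to the nearest integer.

We now show that $f_\xi$ has the required form for every $\xi\in\Lambda$, by induction on $\lfloor2\|\xi\|^2\rfloor$. Taking $\xi=\xi_0$ will finish the proof. The case $\xi=0$ is trivial. For $\xi\ne0$, let
$$
O=\{\pi(x)\xi: x\in K,\ f_\xi(x)\ne0\}.
$$

**Case 1: $O$ is finite.** Let $S=\{t:\pi(t)\xi=\xi\}$. Then $f_\xi$ is constant on each left coset of $S$, and is non-zero on only finitely many of them. It therefore suffices to show that $S\in\mathcal R$. By injectivity,
$$
S=\bigcap_{x\in K}A_x,\qquad\text{where } A_x=\{t:f_\xi(xt)=f_\xi(x)\}.
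$$
Each $A_x$ is a left translate of a level set of $f_\xi$. So it is a union of left cosets of $S$, and either it or its complement belongs to $\mathcal R$.

Fix $a$ with $f_\xi(a)\ne0$. Then $A_a$ belongs to $\mathcal R$ and consists of finitely many left cosets of $S$. Each of these, other than $S$, is disjoint from some $A_x$. Hence, for suitable $x_1,\dots,x_m$,
$$
S=A_a\cap A_{x_1}\cap\dots\cap A_{x_m}\in\mathcal R .
$$

**Case 2: $O$ is infinite.** Choose distinct vectors $\xi_n\in O$ that converge weakly, say to $\zeta\in\Lambda$. Since $|\langle\xi_n,\eta\rangle|\ge1$, we have $\|\zeta\|\ge1$. Also $\xi_n-\zeta$ is a non-zero element of $\Lambda$ for all large $n$. As $\|\xi_n\|=\|\xi\|$, we get
$$
1\le\lim_n\|\xi_n-\zeta\|^2=\|\xi\|^2-\|\zeta\|^2\le\|\xi\|^2-1 .
$$
So, for large $n$, both $\|\zeta\|^2$ and $\|\xi_n-\zeta\|^2$ are at most $\|\xi\|^2-\frac12$. By induction, $f_{\xi_n}=f_\zeta+f_{\xi_n-\zeta}$ has the required form. So does $f_\xi$, which is a right translate of $f_{\xi_n}$. ∎

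*Proof of Theorem 2.* If $\pi$ is the permutation representation on $\ell^2(K/S)$, then $1_{xS}=\langle\pi(\cdot)\delta_S,\delta_{xS}\rangle$. Since $B(K_d)$ is a unital algebra, it follows that
$$
1_A\in B(K_d)\quad\text{for every }A\in\Omega(K).\tag{2}
$$
Let $\mathcal R$ be the ring generated by the two-sided translates of $A$. Proposition 4 gives $1_A=\sum_j n_j1_{x_jS_j}$ with subgroups $S_j\in\mathcal R$. The set on which this sum equals $1$ lies in the ring generated by the sets $x_jS_j$. ∎

A set is *locally closed* if it is the intersection of an open set and a closed set. We use two elementary facts.

- **(T1)** A locally closed set with empty interior is nowhere dense, since it is open in its closure. A finite union of such sets is therefore nowhere dense.
- **(T2)** In a topological group, a coset with non-empty interior is open and closed.

**Corollary 5.** *Let $K$ be a topological group, and let $\Gamma\subseteq K$ be locally closed, with $1_\Gamma\in B(K_d)$. Then $1_\Gamma$ is a finite integer combination of indicator functions of closed cosets.*

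*Proof.* Apply Proposition 4 to the ring $\mathcal R$ of finite unions of locally closed sets. It remains to see that every subgroup $S\in\mathcal R$ is closed. In the topological group $\overline S$, the set $S$ is dense and is a finite union of locally closed sets. By (T1), one of these has non-empty interior in $\overline S$. By (T2), $S$ is closed in $\overline S$. ∎

## 3. Graphs, and the proof of Theorem 3

Let $H$ and $G$ be topological groups, and let $p:H\times G\to H$ be the projection. A *graph* is a subset of $H\times G$ on which $p$ is injective. A *piece* is a set
$$
C\setminus(D_1\cup\dots\cup D_m),\qquad m\ge0,
$$
where $C$ is a closed coset that is a graph, and the $D_j$ are closed cosets contained in $C$.

**Lemma 6.** *Let $\Gamma$ be a graph such that $1_\Gamma$ is a finite sum $\sum_j n_j1_{x_jS_j}$, where the $S_j$ are closed subgroups. Then $\Gamma$ is a finite union of pieces.*

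*Proof.* Let $\mathcal S$ be the finite family consisting of $H\times G$ and all intersections of the $S_j$, ordered by inclusion. We show by induction on $S\in\mathcal S$ that $\Gamma\cap C$ is a finite, possibly empty, union of pieces for every left coset $C$ of $S$. The case $S=H\times G$ is the lemma.

Let $U$ be the union of those sets $C\cap x_jS_j$ that are neither empty nor equal to $C$. Each is a left coset of $S\cap S_j\subsetneq S$. By induction, $\Gamma\cap tU$ is a finite union of pieces for every $t\in H\times G$.

Each $1_{x_jS_j}$ is constant on $C\setminus U$, and hence so is $1_\Gamma$. If $C\setminus U$ misses $\Gamma$, then $\Gamma\cap C=\Gamma\cap U$ and we are done. So suppose that $C\setminus U\subseteq\Gamma$.

If $C$ is a graph, then $C\setminus U$ is a piece, and $\Gamma\cap C=(C\setminus U)\cup(\Gamma\cap U)$.

Otherwise, $C$ contains points $c$ and $tc$ with $t=(e,g)$ and $g\ne e$. Then $tC=tcS=C$. For $x\in C$, the points $x$ and $t^{-1}x$ of $C$ cannot both lie in the graph $\Gamma$, so one of them lies in $U$. Thus $C=U\cup tU$, and $\Gamma\cap C=(\Gamma\cap U)\cup(\Gamma\cap tU)$. ∎

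*Proof of Theorem 3.* If $\alpha$ is piecewise affine, then $\Gamma=\bigcup_i\operatorname{graph}(\alpha_i)\cap(Y_i\times G)$ lies in $\Omega(H\times G)$. So the hypothesis on $1_\Gamma$ holds in that case, by (2).

The graph $\Gamma$ is closed in the open set $Y\times G$, so it is locally closed. By Corollary 5 and Lemma 6, it is a finite union of pieces $L_i$. The sets $P_i=p(L_i)$ have union $Y$. Each is the preimage of $L_i$ under the continuous map $y\mapsto(y,\alpha(y))$. So $P_i$ is locally closed in $Y$, and hence in $H$.

Let $P_1,\dots,P_n$ be those with non-empty interior. By (T1), the others have nowhere dense union. Since $Y$ is open,
$$
\overline Y=\overline{P_1}\cup\dots\cup\overline{P_n}.\tag{3}
$$

Fix $i\le n$, and write the piece $L_i$ as $C\setminus\bigcup_jD_j$. Since $C$ is both a coset and a graph, it is the graph of an affine map $\alpha_i$ on the coset $E_i=p(C)$. Moreover,
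$$
P_i=E_i\setminus\bigcup_jp(D_j),\qquad \alpha_i=\alpha\ \text{ on }P_i .
$$
Let $a$ be an interior point of $P_i$. Then $\alpha_i$ is continuous at $a$, and $E_i$ is open and closed by (T2). The identity
$$
\alpha_i(x)=\alpha_i(b)\,\alpha_i(a)^{-1}\,\alpha_i(ab^{-1}x)
$$
shows that $\alpha_i$ is continuous at every $b\in E_i$.

It follows that each coset $p(D_j)=\{x\in E_i:(x,\alpha_i(x))\in D_j\}$ is closed. By (T2), it is either open or nowhere dense. Let $Z_i$ be obtained from $E_i$ by removing only those $p(D_j)$ that are open. Then $Z_i\in\Omega_o(H)$ is open and closed, it contains $P_i$, and $Z_i\setminus P_i$ is nowhere dense. Hence $Z_i=\overline{P_i}$. By continuity, $\alpha_i=\alpha$ on $Y\cap Z_i$.

By (3), the sets $Y_i=Z_i\setminus\bigcup_{k<i}Z_k\in\Omega_o(H)$ partition $\overline Y$, so $\overline Y$ is open. The map equal to $\alpha_i$ on each $Y_i$ is the required extension. ∎

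## 4. Proof of Theorem 1

Let $\lambda$ be the left regular representation of $G$, and $\omega$ the universal representation of $H$. We use the following standard facts.

- **(F1)** [E] Point evaluations identify $G$ homeomorphically with the Gelfand spectrum of $A(G)$. Under the dualities $A(G)^*=VN(G)$ and $B(H)^*=W^*(H)$, evaluation at $g\in G$ is $\lambda(g)$, and evaluation at $h\in H$ is $\omega(h)$.
- **(F2)** [E] For any group $K$, we have $B(K_d)=C^*(K_d)^*$, and $\langle\pi(\cdot)\xi,\eta\rangle$ has norm at most $\|\xi\|\|\eta\|$. By weak* compactness, a pointwise limit of a bounded net in $B(K_d)$ belongs to $B(K_d)$.
- **(F3)** [Pau, Theorem 8.4] A completely bounded map from a unital C*-algebra to the operators on a Hilbert space has the form $a\mapsto W^*\sigma(a)V$. Here $\sigma$ is a unital $*$-representation, and $V,W$ are bounded operators into its Hilbert space.
- **(F4)** (Reiter's condition; see [Pat, Chapter 4].) If $G$ is amenable, $F\subseteq G$ is finite and $\varepsilon>0$, there is $\varphi\in C_c(G)$ with $\|\varphi\|_2=1$ and $\|\lambda(s)\varphi-\varphi\|_2<\varepsilon$ for all $s\in F$.

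**Step 1: the map.** For $h\in H$, the functional $u\mapsto\Phi(u)(h)$ is either zero or a character of $A(G)$, and it depends weak* continuously on $h$. By (F1), formula (1) holds for an open set $Y$ and a continuous map $\alpha:Y\to G$. Equivalently,
$$
\Phi^*(\omega(h))=\begin{cases}\lambda(\alpha(h)),&h\in Y,\\0,&h\notin Y.\end{cases}\tag{4}
$$
Let $\Gamma$ be the graph of $\alpha$.

**Step 2: an approximate diagonal.** We construct a net of unit vectors $\zeta_\nu\in L^2(G\times G)$ such that, for all $s,t\in G$,
$$
\langle(\lambda(s)\otimes\lambda(t))\zeta_\nu,\zeta_\nu\rangle\longrightarrow\begin{cases}1,&s=t,\\0,&s\ne t.\end{cases}\tag{5}
$$
Given $\nu=(F,\varepsilon)$, take $\varphi$ as in (F4). The compact set
$$
M=\{x^{-1}ts^{-1}x: x\in\operatorname{supp}\varphi,\ s,t\in F,\ s\ne t\}
$$
does not contain $e$. Choose $\psi\in C_c(G)$ with $\|\psi\|_2=1$, supported so close to $e$ that $\langle\lambda(m)\psi,\psi\rangle=0$ for all $m\in M$.

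Put $\zeta_\nu(x,y)=\varphi(x)\psi(x^{-1}y)$. The substitution $y=xz$ shows that $\|\zeta_\nu\|_2=1$ and that
$$
\langle(\lambda(s)\otimes\lambda(t))\zeta_\nu,\zeta_\nu\rangle
=\int_G\varphi(s^{-1}x)\,\overline{\varphi(x)}\,\langle\lambda(x^{-1}ts^{-1}x)\psi,\psi\rangle\,dx .
$$
For $s,t\in F$, this is $0$ if $s\ne t$, and is within $\varepsilon$ of $1$ if $s=t$. Letting $F$ increase and $\varepsilon$ decrease gives (5).

**Step 3: the graph.** Complete boundedness of $\Phi$ means that $\Phi^*:W^*(H)\to VN(G)$ is completely bounded. By (F3), $\Phi^*(\omega(h))=W^*\rho(h)V$, where $\rho=\sigma\circ\omega$ is a unitary representation of $H$, not necessarily continuous. Define
$$
\begin{aligned}
w_\nu(h,g)&=\langle(\Phi^*(\omega(h))\otimes\lambda(g))\zeta_\nu,\zeta_\nu\rangle\\
&=\langle(\rho(h)\otimes\lambda(g))(V\otimes1)\zeta_\nu,(W\otimes1)\zeta_\nu\rangle .
\end{aligned}
$$
By the first expression, together with (4) and (5), $w_\nu\to1_\Gamma$ pointwise. By the second, $w_\nu$ has norm at most $\|V\|\|W\|$ in $B((H\times G)_d)$. Hence $1_\Gamma\in B((H\times G)_d)$, by (F2).

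**Step 4: conclusion.** By Theorem 3, $\alpha$ extends to a topologically piecewise affine map $\overline\alpha:\overline Y\to G$. For $u\in A(G)$, the continuous functions $\Phi(u)$ and $u\circ\overline\alpha$ agree on $Y$, and hence on $\overline Y$. Outside $\overline Y$, the function $\Phi(u)$ vanishes. So (1) holds for $\overline\alpha$ and $\overline Y$, which proves Theorem 1. ∎
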